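\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Torus}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\ol}{\overline}
\newcommand{\sk}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of Schreiber's Wiener-Wintner theorem]
{A short proof of the topological Wiener-Wintner theorem for amenable
operator semigroups}
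\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Schreiber's criterion for the mean
ergodicity of a uniquely ergodic amenable Markov semigroup twisted by a
character. It rests on the fact that the supremum norm and the $L^2$-norm
agree modulo twisted coboundaries. The same argument yields the versions
for a single function and for cocycles.
\end{abstract}

\maketitle

Let $S$ be the Koopman operator of a uniquely ergodic system on a compact
space $K$, with invariant measure $\mu$. For $f\in C(K)$ and $\lambda$ in
the unit circle $\Torus$, the averages
\[
\frac1n\sum_{j=1}^n\lambda^jS^jf
\]
always converge in $L^2(K,\mu)$, but they need not converge uniformly.
Robinson \cite{robinson} traced this failure to discontinuous
eigenfunctions. Extensions to cocycles and to actions of abelian groups
are due to Walters \cite{walters}, Santos and Walkden \cite{santos} and
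Lenz \cite{lenz-a,lenz}.

Schreiber \cite[Theorem~1.7]{schreiber} treated every uniquely ergodic
Markov representation $\cS$ of an amenable semigroup and every character
$\chi$. His theorem says that the twisted semigroup $\chi\cS$ is mean
ergodic on $C(K)$ exactly when all its fixed points in $L^2(K,\mu)$ come
from fixed points in $C(K)$. Besides the abstract mean ergodic theorem of
\cite{schreiber-nets}, his proof has two ingredients. The first describes
the $\chi\cS$-invariant measures by means of total variation and the
Radon-Nikod\'ym theorem. The second bounds the dimension of the fixed space
in $L^2$ by means of the Jacobs-de Leeuw-Glicksberg decomposition and
Banach lattice theory. Bartoszek and \'Spiewak \cite{bartoszek} later
relaxed unique ergodicity to mean ergodicity of $\cS$. We do not treat
that extension, and we have not been able to consult their proof.

The proof below needs neither of the two ingredients and quotes no ergodic
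theorem. Its tools are the Hahn-Banach theorem and orthogonal projections.
If $N$ is the closed span of the coboundaries $f-\chi(g)S_gf$, then the
inequality $|\chi(g)S_gf|\le S_g|f|$ gives
\begin{equation}\tag{$\star$}\label{eq:star}
\dist_\infty(f,N)\le\|f\|_2\qquad(f\in C(K)).
\end{equation}
The left side depends only on $f+N$, so \eqref{eq:star} improves itself to
$\dist_\infty(f,N)=\dist_2(f,N)$. This proves one direction of the
theorem. The estimate behind \eqref{eq:star} also shows that the
continuous fixed points form a closed subspace of $L^2$. Looking at its
orthogonal complement proves the other direction.

The closest earlier argument is that of Lenz \cite[Section~3]{lenz} for
actions of abelian groups, and the idea of turning $L^2$-estimates into
uniform ones by comparison with untwisted averages is taken from there. He
combines von Neumann's theorem with two commuting averages and an estimate
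for the visits to a compact exceptional set. Passing to cosets of $N$
removes these three steps. In that setting our distance formula is
equivalent to a lemma of Robinson and Lenz, see Remark~\ref{rem:norm}. The
implications that do not involve $L^2$ are classical
\cite{eberlein,nagel,sato,schreiber-nets}, and we include their proofs.

In the first section we prove Schreiber's theorem and its version for a
single function \cite[Theorems~1.7 and~1.8]{schreiber}. In the second we
observe that the same proof covers cocycles
\cite[Theorems~2.8 and~2.9]{schreiber}, without vector measures and with
any Hilbert space in place of $\C^d$. Results of \cite{schreiber} are
numbered as in the arXiv version.

\section{Twisted semigroups of Markov operators}\label{sec:markov}

Let $\cT$ be a semigroup of contractions on a Banach space $X$, equipped
with the strong operator topology. We write $\Fix\cT$ for its fixed space
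and
\[
N(\cT):=\ol{\lin}\rg(I-\cT)=\ol{\lin}\{x-Tx: x\in X,\ T\in\cT\}.
\]
The annihilator of $N(\cT)$ is the fixed space $\Fix\cT'$ of the adjoint
semigroup. A net $(A_\alpha)$ in $\ol{\co}\,\cT$ is a \emph{strong right
ergodic net} if $A_\alpha x-A_\alpha Tx\to0$ for all $x\in X$ and
$T\in\cT$. It is a \emph{strong ergodic net} if also
$A_\alpha x-TA_\alpha x\to0$. We omit the word ``strong'' from now on.

By linearity and approximation, every $A\in\ol{\co}\,\cT$ and every right
ergodic net $(A_\alpha)$ satisfy
\begin{equation}\label{eq:basic}
Au=u,\qquad x-Ax\in N(\cT),\qquad A_\alpha r\to0
\qquad(u\in\Fix\cT,\ x\in X,\ r\in N(\cT)).
\end{equation}
One calls $\cT$ \emph{mean ergodic} if some $Q\in\ol{\co}\,\cT$ satisfies
$TQ=QT=Q$ for all $T\in\cT$. By \eqref{eq:basic} this \emph{mean ergodic
projection} $Q$ is the projection onto $\Fix\cT$ along $N(\cT)$.

A semitopological semigroup $G$ is \emph{right amenable} if $C_b(G)$
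carries a mean invariant under right translations, and \emph{amenable} if
it carries one invariant under translations on both sides. A
\emph{representation} of $G$ is a strongly continuous map $g\mapsto T_g$
with $T_gT_h=T_{gh}$; for the order of the factors see
Remark~\ref{rem:sides}. Pushing the mean forward shows that the image of a
(right) amenable semigroup is (right) amenable. As in \cite{schreiber},
statements are to be read either with all the words in parentheses or with
none of them.

Amenability enters only through the next lemma, which is known
\cite[Corollary~1.5]{schreiber-nets}. Its proof is Day's convexity
argument \cite{day}.

\begin{lemma}\label{lem:nets}
A (right) amenable semigroup $\cT$ of contractions has a (right) ergodic
net contained in $\co\cT$.
\end{lemma}

\begin{proof}
For a finite set $\Phi\subset\cT\times X$ put
$D(A):=(Ax-ATx)_{(T,x)\in\Phi}$. In the two-sided case append the
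coordinates $Ax-TAx$. Let $\varphi$ be a continuous linear functional on
the target of $D$, a finite power of $X$. The function
$R\mapsto\varphi(D(R))$ on $\cT$ is a sum of terms $F(R)-F(RT)$ and, in
the two-sided case, $F(R)-F(TR)$, where $F(R)=\sk{\nu,Rx}$ with
$\nu\in X'$. It therefore has mean zero, so its real part has no positive
lower bound. By the Hahn-Banach theorem, $0$ lies in the closure of the
convex set $D(\co\cT)$. Choose $A_{\Phi,n}\in\co\cT$ such that all
coordinates of $D(A_{\Phi,n})$ have norm below $1/n$, and let $\Phi$ and
$n$ increase.
\end{proof}

Now let $K$ be a compact Hausdorff space and let $\cS=\{S_g:g\in G\}$
represent a (right) amenable semigroup $G$ by \emph{Markov operators} on
$C(K)$, so that $S_g\ge0$ and $S_g\one=\one$. Suppose that $\cS$ is
\emph{uniquely ergodic}, meaning that $\Fix\cS'=\C\mu$ for a probability
measure $\mu$. Fix a \emph{character}, that is, a continuous
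multiplicative map $\chi:G\to\Torus$, and put
\[
T_g:=\chi(g)S_g,\qquad\cT:=\chi\cS=\{T_g:g\in G\},\qquad N:=N(\cT).
\]
Each functional $f\mapsto S_gf(x)$ is a probability measure, and hence
\begin{equation}\label{eq:dom}
|T_gf|\le S_g|f|\qquad(g\in G,\ f\in C(K)).
\end{equation}
By Cauchy-Schwarz this gives $|T_gf|^2\le S_g(|f|^2)$. Integrating, we see
that $\cT$ induces a semigroup $\cT_2$ of contractions on $L^2(K,\mu)$.
Let $P$ be the orthogonal projection onto $\Fix\cT_2$.

A Hilbert space contraction $U$ has the same fixed vectors as $U^*$,
because $U^*h=h$ implies $\|Uh-h\|^2=\|Uh\|^2-\|h\|^2\le0$ and the roles
of $U$ and $U^*$ can be exchanged. Since $C(K)$ is dense in $L^2(K,\mu)$,
it follows that
\begin{equation}\label{eq:perp}
\Fix\cT_2=\Fix\cT_2^*=N^\perp\quad\text{in }L^2(K,\mu).
\end{equation}

\begin{lemma}\label{lem:key}
For all $f\in C(K)$ and $u\in\Fix\cT$,
\[
\dist_\infty(f,N)=\|Pf\|_2\qquad\text{and}\qquad\|u\|_\infty=\|u\|_2.
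\]
\end{lemma}

\begin{proof}
Take a right $\cS$-ergodic net $(B_\alpha)$ in $\co\cS$. Unique ergodicity
and the Hahn-Banach theorem give $N(\cS)=\ker\mu$. This space contains
$|f|-\|f\|_1\one$, so $B_\alpha|f|\to\|f\|_1\one$ uniformly by
\eqref{eq:basic}. Write $B_\alpha$ as a convex combination
$\sum_jc_jS_{g_j}$ and put $f_\alpha:=\sum_jc_jT_{g_j}f$. Then
$f_\alpha\in f+N$, and $|f_\alpha|\le B_\alpha|f|$ by \eqref{eq:dom}. Thus
\begin{equation}\label{eq:key}
\dist_\infty(f,N)\le\limsup_\alpha\|f_\alpha\|_\infty\le\|f\|_1\le\|f\|_2.
\end{equation}
Apply this to $f-r$ and take the infimum over $r\in N$ to obtain
$\dist_\infty(f,N)\le\dist_2(f,N)$. The right side equals $\|Pf\|_2$ by
\eqref{eq:perp}. For $f=u$ we have $f_\alpha=u$, so \eqref{eq:key} gives
$\|u\|_\infty\le\|u\|_2$. Both reverse inequalities follow from
$\|\cdot\|_2\le\|\cdot\|_\infty$.
\end{proof}

In particular, the Banach space $\Fix\cT$ embeds isometrically into
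$\Fix\cT_2$, even if $\mu$ does not have full support. We regard it as a
\emph{closed} subspace of $\Fix\cT_2$. Thus an $L^2$-class belongs to
$\Fix\cT$ when it has a continuous representative that is fixed on all
of~$K$.

We can now prove Schreiber's theorem.

\begin{thm}\label{thm:main}
Let $\cS$ be a uniquely ergodic Markov representation on $C(K)$ of a
(right) amenable semigroup $G$, let $\chi$ be a character of $G$, and put
$\cT=\chi\cS$. The following conditions are equivalent.
\begin{enumerate}
\item $\Fix\cT_2\subseteq\Fix\cT$.
\item $\cT$ is mean ergodic.
\item $\Fix\cT$ separates $\Fix\cT'$.
\item $C(K)=\Fix\cT\oplus\ol{\lin}\rg(I-\cT)$.
\item For some/every (right) $\cT$-ergodic net $(A_\alpha)$ and all
$f\in C(K)$, the net $A_\alpha f$ converges weakly (to a fixed point of
$\cT$).
\item For some/every (right) $\cT$-ergodic net $(A_\alpha)$ and all
$f\in C(K)$, the net $A_\alpha f$ converges in norm (to a fixed point of
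$\cT$).
\end{enumerate}
If they hold, these nets converge to the mean ergodic projection, which
maps $C(K)$ onto $\Fix\cT$ along $\ol{\lin}\rg(I-\cT)$.
\end{thm}

\begin{proof}
(1)$\imp$(4): Given $f\in C(K)$, let $u\in\Fix\cT$ represent $Pf$. Then
$P(f-u)=0$, so $f-u\in N$ by Lemma~\ref{lem:key}. The sum is direct
because $\Fix\cT$ embeds into $N^\perp$.

(4)$\imp$(6): If $f=u+r$ with $u\in\Fix\cT$ and $r\in N$, then
$A_\alpha f\to u$ for every right ergodic net by \eqref{eq:basic}.

(6)$\imp$(5) is trivial. In both conditions ``every'' implies ``some'' by
Lemma~\ref{lem:nets}.

(5)$\imp$(2): Suppose that for some net the weak limits
$Qf:=\lim_\alpha A_\alpha f$ exist as in (5). Then $QT_g=Q$, since
$A_\alpha f-A_\alpha T_gf\to0$. The identity $T_gQ=Q$ is assumed in the
one-sided case and follows from $A_\alpha f-T_gA_\alpha f\to0$ in the
two-sided case. Finally $Q\in\ol{\co}\,\cT$, because a convex set has the
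same closure in the weak and the strong operator topology
\cite[Corollary~VI.1.5]{dunford}. So $Q$ is the mean ergodic projection,
which also proves the last statement of the theorem.

(2)$\imp$(3): If $\nu\in\Fix\cT'$ vanishes on $\Fix\cT$, then
$\sk{\nu,f}=\sk{\nu,Qf}=0$ for all $f$, since $f-Qf\in N$.

(3)$\imp$(1): Let $h\in\Fix\cT_2$ be orthogonal to $\Fix\cT$. The
functional $f\mapsto\sk{f,h}_{L^2}$ on $C(K)$ belongs to $\Fix\cT'$ by
\eqref{eq:perp} and vanishes on $\Fix\cT$. By (3) it is zero, and hence
$h=0$. As $\Fix\cT$ is closed in $\Fix\cT_2$, the two spaces coincide.
\end{proof}

Only small changes are needed for a single function.

\begin{thm}\label{thm:local}
Under the hypotheses of Theorem~\ref{thm:main}, fix $f\in C(K)$ and put
$Y:=\ol{\lin}\,\cT f$. The following conditions are equivalent.
\begin{enumerate}
\item $Pf\in\Fix\cT$.
\item $\cT|_Y$ is mean ergodic.
\item $\Fix(\cT|_Y)$ separates $\Fix(\cT|_Y)'$.
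\item $f\in\Fix\cT\oplus\ol{\lin}\rg(I-\cT)$.
\item For some/every (right) $\cT$-ergodic net $(A_\alpha)$, the net
$A_\alpha f$ converges weakly (to a fixed point of $\cT$).
\item For some/every (right) $\cT$-ergodic net $(A_\alpha)$, the net
$A_\alpha f$ converges in norm (to a fixed point of $\cT$).
\end{enumerate}
If they hold, $A_\alpha|_Y$ converges strongly to the mean ergodic
projection of $\cT|_Y$, which maps $Y$ onto $\Fix(\cT|_Y)$ along
$N(\cT|_Y)$.
\end{thm}

\begin{proof}
The proofs of (1)$\imp$(4)$\imp$(6)$\imp$(5) above treat one function at a
time.

(5)$\imp$(2)$\imp$(3): The closed subspace $\C f+N$ contains $\cT f$ and
hence $Y$. By \eqref{eq:basic}, weak or norm convergence of $A_\alpha f$
(to a fixed point) therefore implies the same for $A_\alpha y$, for every
$y\in Y$. The limits lie in $Y$, which is closed and invariant. The
previous proofs of these two implications, and of the last statement, now
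apply to $\cT|_Y$.

(3)$\imp$(1): By Lemma~\ref{lem:key} the space $F:=Y\cap\Fix\cT$ is closed
in $\Fix\cT_2$. Write $Pf=u+h$ with $u\in F$ and $h\in\Fix\cT_2$
orthogonal to $F$. The invariant functional $\sk{\cdot,h}_{L^2}$ vanishes
on $F$, and so on $Y$ by (3). For any $g\in G$ we get
\[
0=\sk{T_gf,h}_{L^2}=\sk{f,h}_{L^2}=\sk{Pf,h}_{L^2}=\|h\|_2^2.
\]
Hence $Pf=u\in\Fix\cT$.
\end{proof}

\begin{remark}\label{rem:norm}
Whether or not $\cT$ is mean ergodic, every right ergodic net satisfies
\[
\lim_\alpha\|A_\alpha f\|_\infty=\|Pf\|_2\qquad(f\in C(K)).
\]
Indeed, \eqref{eq:basic} gives $\|A_\alpha f\|_\infty\ge\dist_\infty(f,N)$
and $\limsup_\alpha\|A_\alpha f\|_\infty\le\|f-r\|_\infty$ for all
$r\in N$, so Lemma~\ref{lem:key} applies. For Koopman operators this
formula goes back to Robinson \cite{robinson}. Lenz
\cite[Section~3]{lenz} proved it for van Hove averages over locally
compact, $\sigma$-compact abelian groups.
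\end{remark}

\begin{remark}\label{rem:sides}
In \cite{schreiber} representations are written with $S_gS_h=S_{hg}$.
Passing to the opposite semigroup converts this convention into ours. It
affects neither the characters nor two-sided amenability, which is the
standing assumption there. The one-sided hypothesis is used there in the
form that the \emph{operator} semigroups $\cS$ and $\chi\cS$ are right
amenable, and this is all that our proofs use.

With reversed products, a right invariant mean on $G$ itself would not
suffice. Let $G=\{1,2\}$ with $gh=g$, so that every mean is right
invariant. On $K=\{0,1,2\}$ put $S_gf(0)=f(0)$ and
$S_gf(1)=S_gf(2)=f(g)$. Then $S_gS_h=S_h=S_{hg}$ and
$\Fix\cS'=\C\delta_0$, so condition (1) of Theorem~\ref{thm:main} holds
for $\chi=1$. But $QS_g=S_g$ for all $Q\in\ol{\co}\,\cS$ and
$S_1\ne S_2$, so (2) fails.
\end{remark}

\section{Twisted semigroups of Koopman operators}\label{sec:koopman}

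Let $E$ be a complex Hilbert space. For $f\in C(K,E)$ define $|f|\in C(K)$
by $|f|(x):=\|f(x)\|_E$. The space $C(K,E)$ carries the supremum norm and
has dense image in the Hilbert space $L^2(K,E,\mu)$.

\begin{thm}\label{thm:vector}
Let $\cS$ be a uniquely ergodic Markov representation on $C(K)$ of a
(right) amenable semigroup $G$, and let $\cT=\{T_g:g\in G\}$ be a
representation of $G$ on $C(K,E)$ such that
\[
|T_gf|\le S_g|f|\qquad(g\in G,\ f\in C(K,E)).
\]
Then Lemma~\ref{lem:key} and Theorems~\ref{thm:main} and~\ref{thm:local}
hold for $\cT$, with $C(K,E)$ and $L^2(K,E,\mu)$ in place of $C(K)$ and
$L^2(K,\mu)$.
\end{thm}

\begin{proof}
In Section~\ref{sec:markov} the formula $T_g=\chi(g)S_g$ served only to
provide a representation satisfying \eqref{eq:dom}, which is now assumed.
From there on the operators $S_g$ and $B_\alpha$ were applied only to the
scalar functions $\one$, $|f|$ and $|f|^2$. The proofs therefore apply
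word for word.
\end{proof}

\begin{example}
Let a semitopological semigroup $H$ act jointly continuously on $K$ from
the left, with a unique invariant probability measure $\mu$, and let $G$
be the opposite semigroup of $H$. The Koopman operators $S_gf(x)=f(gx)$
form a Markov representation of $G$. It is uniquely ergodic in our sense:
a real invariant measure $\nu$ satisfies $S_g'\nu^\pm\ge\nu^\pm$ with
equal total masses, so $\nu^\pm\in\C\mu$.

Let $\gamma$ be a strongly continuous map from $H\times K$ to the
contractions on $E$ with
\[
\gamma(g_1g_2,x)=\gamma(g_2,x)\gamma(g_1,g_2x)
\qquad(g_1,g_2\in H,\ x\in K),
\]
and put $T_gf(x):=\gamma(g,x)f(gx)$. Then $T_{g_2}T_{g_1}=T_{g_1g_2}$ and
$|T_gf|\le S_g|f|$. The map $g\mapsto T_gf$ is continuous because
$(g,x)\mapsto T_gf(x)$ is continuous and $K$ is compact. Hence
Theorem~\ref{thm:vector} applies whenever $G$ is (right) amenable. For
$E=\C^d$ and unitary $\gamma$ this gives
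\cite[Theorems~2.8 and~2.9]{schreiber}, with sides understood as in
Remark~\ref{rem:sides}.
\end{example}

\begin{remark}
The bound $\dim\Fix\cT_2\le d$ for $E=\C^d$, on which the proofs in
\cite{schreiber} rely, is a by-product here. By Lemma~\ref{lem:key} and
\eqref{eq:key} we have $\|Pf\|_2\le\|f\|_1$, first for continuous $f$ and
then for all $f\in L^2(K,E,\mu)$ by density. Every $h\in\Fix\cT_2$ thus
satisfies $\|h\|_2\le\|h\|_1$, so $|h|$ is almost everywhere constant. By
polarization, a finite orthonormal family in $\Fix\cT_2$ takes orthonormal
values in $E$ at almost every point, and so has at most $d$ members.
\end{remark}

\end{document}
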